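\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\vx}{\vec x}
\newcommand{\vw}{\vec w}
\newcommand{\s}{\mathcal S^1}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\ub}{\mathscr U}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\lnm}[1]{\left\Vert#1\right\Vert_{L^\infty}}
\newcommand{\step}[2]{\medskip\noindent Step #1: \emph{#2.}\ }

\begin{document}

\title{A Short Proof of the Diffusive Limit of Transport Equation in Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady one-speed neutron transport in a planar annulus as the Knudsen
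number $\e$ tends to zero. Wu, Yang and Guo proved that a harmonic function and
two boundary layers with geometric correction approximate the solution to order
$\e$ in $L^\infty$, and that the classical Knudsen layers fail to do so. We give
a short, self-contained proof of both statements from the maximum principle, an
explicit barrier and the mean value property. It uses no energy estimate and no
higher order boundary layer. In their counterexample, we show that the classical
approximation has error exactly $1$ for every $\e$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Problem Formulation}

Fix $0<R_-<R_+$ and let $\Omega=\{\vx\in\mathbb R^2:R_-<\abs{\vx}<R_+\}$, with
boundary circles $\p\Omega_\pm=\{\abs{\vx}=R_\pm\}$ and outward normal $\vec n$.
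Particles with velocity $\vw\in\s$ enter through
$\Gamma^-=\{(\vx,\vw):\vx\in\p\Omega,\ \vw\cdot\vec n<0\}$. Their density solves
\begin{equation}\label{transport}
\begin{cases}
\LL u^\e:=\e\vw\cdot\nabla_xu^\e+u^\e-\bar u^\e=0&\text{in }\Omega\times\s,\\
u^\e=g_\pm&\text{for }(\vx,\vw)\in\Gamma^-,\ \vx\in\p\Omega_\pm,
\end{cases}
\end{equation}
where $\bar u=\frac1{2\pi}\int_{\s}u\ud\vw$ and $\e>0$ is the Knudsen number.

The classical theory \cite{BLP} predicts that $u^\e$ is uniformly close to a
harmonic function plus Knudsen layers given by the flat Milne problem. Wu, Yang
and Guo \cite{WYG} disproved this in the annulus, and showed that the
approximation holds once the curvature is kept in the layer equation. Our
purpose is to give a short proof of their theorem.

\subsection{Background and Idea}

Formal expansions for small mean free path go back to \cite{LK}, and rigorous
diffusion limits to \cite{BLP,BSS}. The geometric correction for
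\eqref{transport} was introduced for the disk by Wu and Guo \cite{WG}, and was
extended to convex domains in \cite{GW1,Wu}. The flat problem still gives the
correct interior limit; see \cite{LLS} for the disk and \cite{GW2} for an $L^2$
theory that includes non-convex domains.

The proof in \cite{WYG} takes the outer layer from \cite{WG}. It constructs the
inner layer through penalized problems on finite slabs, $L^2$ estimates, an
$L^2$--$L^\infty$ argument over several classes of characteristics, and weighted
energy estimates. Its remainder estimate loses a factor $\e^{-3}$, so the
expansion is carried to third order. The counterexample comes from an asymptotic
comparison of two Milne problems. We replace these steps by four observations.

\begin{enumerate}
\item Let $U$ be harmonic and Lipschitz. Its average along a backward free
flight solves the transport equation up to an error of size $\e$ that decays
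exponentially away from the boundary. This is the mean value property, and it
replaces the whole interior expansion.
\item An explicit bounded barrier shows that such sources cost \emph{no} power
of $\e$. The leading boundary layers leave errors of the same kind, so no further
layer is needed.
\item The oscillation of a Milne solution drops by a fixed factor over every two
mean free paths. Only steep characteristics enter the argument, so the two
circles and the flat case are treated at once.
\item The data of the counterexample are odd in the tangential velocity. Hence
$\bar u^\e=0$, and everything is explicit.
\end{enumerate}

Several of the tools have a history. Demattè and Velázquez \cite{DV} proved a
diffusion approximation for radiative transfer by supersolutions and the maximum
principle. Ouyang and Wu \cite{OW} estimate the remainder for \eqref{transport}
in convex polygons by comparison, with a loss of $\e^{-2}$ in our normalization,
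and they use a growing barrier for uniqueness in a wedge. These two works are
the closest to ours in method. Our barrier has the form of Case's elementary
solutions \cite{Case}. Observation (3) is Doeblin's minorization argument;
ergodic arguments for the flat half-space problem already appear in
\cite[Section 2]{BLP}. Our lower bound is found on the rays that miss the inner
circle, which form the ``hollow'' region described in \cite{GW2}. No result of
these papers is used in the proofs.

\subsection{Main Results}

We use the angles of \cite[Section 2]{WYG}:
\begin{equation}\label{angles}
\vx=r(\cos\theta,\sin\theta),\qquad \vw=(-\sin\xi,-\cos\xi),\qquad
\phi=\theta+\xi .
\end{equation}
The radial and tangential components of $\vw$ are then $-\sin\phi$ and
$-\cos\phi$. The data are Borel functions $g_\pm(\theta,\phi)$ on
$\{\pm\sin\phi>0\}$, and we put
\[
\nm{g}_*=\sum_\pm\sum_{j=0}^2\sup\abs{\p_\theta^jg_\pm}.
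\]

\begin{theorem}\label{main}
Suppose that $g_\pm$ are twice continuously differentiable in $\theta$ and
$\nm{g}_*<\infty$; this holds when $g_\pm\in C^3(\Gamma^-)$. For every $\e>0$,
problem \eqref{transport} has exactly one solution
$u^\e\in L^\infty(\Omega\times\s)$. There are $\e_0,C>0$, independent of the
data, such that
\begin{equation}\label{main 1}
\lnm{u^\e-U_0^\e-\ub^\e_{+,0}-\ub^\e_{-,0}}\le C\e\nm{g}_*
\qquad\text{for }0<\e\le\e_0,
\end{equation}
where the terms with geometric correction are defined in
\eqref{corrected}--\eqref{corrected terms}. If $g_+=0$ and $g_-=\cos\phi$, then
the classical terms defined in \eqref{flat}--\eqref{flat terms} satisfy
\begin{equation}\label{main 2}
\lnm{u^\e-U_0-\ub_{+,0}-\ub_{-,0}}=1\qquad\text{for every }\e>0.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{WYG}, which assumes $C^3$ data and gives, in
place of \eqref{main 2}, an unspecified positive lower bound for small $\e$.

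\subsection{Notation and Structure}

Constants $C$ depend only on $R_\pm$ and on the cut-off functions of Section 2.
We write $d=R_+-R_-$, and $\eta_\pm=\abs{r-R_\pm}/\e$ for the stretched
distances to the two circles.

Both $\LL$ and the Milne operator $\MM$ of Section 3 have the form
$Dv+v-\bar v$, with $D$ a smooth vector field. We apply them to Borel functions
that are locally Lipschitz along each characteristic of $D$, up to its end
points. Relations involving $Dv$ are meant at almost every time on each
characteristic. For an interior point $z$ of phase space, let $z_t$ be the
backward characteristic from $z$, and let $t_b\in(0,\infty]$ be the first time
it reaches the boundary. If $Dv+v-\bar v=S$, with $S$ bounded and $v$ of at most
linear growth, then
\begin{equation}\label{duhamel}
v(z)=e^{-t_b}v(z_{t_b})+\int_0^{t_b}e^{-t}(\bar v+S)(z_t)\ud t,
\end{equation}
where the first term is absent if $t_b=\infty$. Conversely, a bounded function
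satisfying \eqref{duhamel} with $S=0$ solves the homogeneous equation.

The end point $z_{t_b}$ is either in-flow or grazing. We count grazing points as
in-flow points and set the data to zero there; only a null set of
characteristics is affected. A weak solution in $L^\infty$ satisfies
\eqref{duhamel} almost everywhere. Since the flows preserve null sets, the
uniqueness proofs in Theorem \ref{maximum} and Lemma \ref{comparison} apply to
it unchanged, with essential suprema. The solutions we construct are therefore
the only ones in $L^\infty$.

Section 2 treats the interior solution and defines the layers. Section 3 solves
the Milne problem, Section 4 gives the remainder estimate, and Section 5 proves
Theorem \ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic Analysis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

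\subsection{Interior Expansion}

Formally, a harmonic function $U$ generates the solution
$\sum_k(-\e\vw\cdot\nabla_x)^kU$. We use the integral form of this series, which
needs only one derivative of $U$.

\begin{lemma}\label{interior}
Let $a_\pm(\theta)$ be $2\pi$-periodic with $\nm{a_\pm}_{W^{2,\infty}}\le N$,
and let $U$ be the harmonic function in $\Omega$ equal to $a_\pm$ on
$\p\Omega_\pm$. Then there is a function $V(\vx,\vw)$ such that
\begin{equation}\label{interior estimate}
\abs{V-U}\le CN\e,\qquad
\abs{\LL V}\le CN\e\big(e^{-\eta_+/2}+e^{-\eta_-/2}\big)
\qquad\text{in }\bar\Omega\times\s.
\end{equation}
\end{lemma}

\begin{proof}
Separation of variables gives
\[
U=\sum_\pm\sum_{n\in\mathbb Z}\hat a_\pm(n)e^{in\theta}\,
\frac{\sinh(n\ln(r/R_\mp))}{\sinh(n\ln(R_\pm/R_\mp))},
\]
where for $n=0$ the quotient means $\ln(r/R_\mp)/\ln(R_\pm/R_\mp)$. The quotient
lies in $[0,1]$ and its derivative is at most $C(1+\abs n)$ in modulus. Also
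$\sum_n(1+\abs n)\abs{\hat a_\pm(n)}\le C\nm{a_\pm}_{H^2}$ by Cauchy's
inequality. Hence $\nm{U}_{C^1(\bar\Omega)}\le CN$. Extend $U$ by $a_+(\theta)$
for $r>R_+$ and by $(r/R_-)a_-(\theta)$ for $r<R_-$. The extension has Lipschitz
constant $A\le CN$ on $\mathbb R^2$. Set
\[
V(\vx,\vw)=\int_0^\infty e^{-t}\,U(\vx-\e t\vw)\ud t .
\]
Then $\abs{V-U}\le A\e$ and $\e\vw\cdot\nabla_xV+V=U$. Therefore
\[
\LL V=U-\bar V=\int_0^\infty e^{-t}
\Big(U(\vx)-\frac1{2\pi}\int_{\s}U(\vx-\e t\vw)\ud\vw\Big)\ud t .
\]
The bracket is at most $A\e t$ in modulus. By the mean value property, it
vanishes for $t<\eta:=\min\{\eta_+,\eta_-\}$. Thus
$\abs{\LL V}\le A\e(1+\eta)e^{-\eta}\le2A\e e^{-\eta/2}$.
\end{proof}

\subsection{Milne Expansion}

In the variables $(\eta_\pm,\theta,\phi)$ we have $r=R_\pm\mp\e\eta_\pm$ and
\begin{equation}\label{polar}
\LL u=\pm\sin\phi\frac{\p u}{\p\eta_\pm}
-\frac\e r\cos\phi\Big(\frac{\p u}{\p\phi}+\frac{\p u}{\p\theta}\Big)+u-\bar u .
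\end{equation}
Fix smooth functions $\psi,\psi_0:[0,\infty)\to[0,1]$ with
\[
\psi=1\text{ on }[0,\tfrac d2],\quad\psi=0\text{ on }[\tfrac{3d}4,\infty),\qquad
\psi_0=1\text{ on }[0,\tfrac d4],\quad\psi_0=0\text{ on }[\tfrac{3d}8,\infty).
\]
The classical construction drops the term with the factor $\e/r$. For each
$\theta$, let $f_{\pm,0}$ be the bounded solution on $\eta_\pm>0$ of
\begin{equation}\label{flat}
\pm\sin\phi\frac{\p f_{\pm,0}}{\p\eta_\pm}+f_{\pm,0}-\bar f_{\pm,0}=0,\qquad
f_{\pm,0}(0,\theta,\phi)=g_\pm(\theta,\phi)\ \text{ for }\pm\sin\phi>0,
\end{equation}
and let $f_{\pm,0}(\infty,\theta)$ be its limit as $\eta_\pm\to\infty$. The
layers and the interior solution are defined by
\begin{equation}\label{flat terms}
\ub_{\pm,0}=\psi_0(\e\eta_\pm)\big(f_{\pm,0}-f_{\pm,0}(\infty,\theta)\big),\qquad
\Delta U_0=0\text{ in }\Omega,\qquad
U_0=f_{\pm,0}(\infty,\theta)\text{ on }\p\Omega_\pm .
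\end{equation}

\subsection{$\e$-Milne Expansion with Geometric Correction}

Following \cite{WG,WYG}, we keep the $\phi$-derivative in \eqref{polar}. Put
$F_\pm=-\e\psi(\e\eta_\pm)/(R_\pm\mp\e\eta_\pm)$, and let $f^\e_{\pm,0}$ be the
bounded solution of
\begin{equation}\label{corrected}
\begin{cases}
\pm\sin\phi\dfrac{\p f^\e_{\pm,0}}{\p\eta_\pm}
+F_\pm\cos\phi\dfrac{\p f^\e_{\pm,0}}{\p\phi}+f^\e_{\pm,0}-\bar f^\e_{\pm,0}=0,\\[8pt]
f^\e_{\pm,0}(0,\theta,\phi)=g_\pm(\theta,\phi)\ \text{ for }\pm\sin\phi>0.
\end{cases}
\end{equation}
As before, set
\begin{equation}\label{corrected terms}
\ub^\e_{\pm,0}=\psi_0(\e\eta_\pm)\big(f^\e_{\pm,0}-f^\e_{\pm,0}(\infty,\theta)\big),\qquad
\Delta U^\e_0=0\text{ in }\Omega,\qquad
U^\e_0=f^\e_{\pm,0}(\infty,\theta)\text{ on }\p\Omega_\pm .
\end{equation}
The next section shows that these solutions and their limits exist.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
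\section{$\e$-Milne Problem with Geometric Correction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\eta>0$ and $\phi\in\mathbb R/2\pi\mathbb Z$, consider
\begin{equation}\label{milne}
\MM f:=\sin\phi\frac{\p f}{\p\eta}+F(\eta)\cos\phi\frac{\p f}{\p\phi}+f-\bar f=0,
\qquad f(0,\phi)=h(\phi)\ \text{ for }\sin\phi\ge0,
\end{equation}
where $h$ is a bounded Borel function and
\begin{equation}\label{force}
F\text{ is smooth on }[0,\infty),\text{ vanishes for large }\eta,\text{ and }
\abs F\le\tfrac1{32}.
\end{equation}
After replacing $\phi$ by $\pm\phi$, problem \eqref{flat} is the case $F=0$, and
\eqref{corrected} is the case $F=\pm F_\pm$. Since $\abs{F_\pm}\le\e/R_-$,
condition \eqref{force} holds for $\e\le R_-/32$. It is preserved by the shifts
$F\mapsto F(a+\cdot)$, $a\ge0$.

\subsection{Barrier Function}

\begin{lemma}\label{barrier}
For $0<k\le\frac12$ let
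\[
W_k(\eta,\phi)=2-\frac{e^{-k\eta}}{1-k\sin\phi}.
\]
Then $0\le W_k\le2$. For any function $F$, we have
$\MM W_k\ge\frac{k^2}4e^{-k\eta}$ wherever $\abs{F(\eta)}\le k/16$.
\end{lemma}

\begin{proof}
We have $1-k\sin\phi\ge\frac12$, and the mean of $(1-k\sin\phi)^{-1}$ is
$(1-k^2)^{-1/2}$. Hence
\[
e^{k\eta}\MM W_k=\frac1{\sqrt{1-k^2}}-1-\frac{kF\cos^2\phi}{(1-k\sin\phi)^2}
\ge\frac{k^2}2-4k\abs F.\qedhere
\]
\end{proof}

\subsection{Maximum Principle}

\begin{theorem}\label{maximum}
Under \eqref{force}, problem \eqref{milne} has exactly one bounded solution, and
$\inf h\le f\le\sup h$.
\end{theorem}

\begin{proof}
For existence, we may assume $h\ge0$, since constants solve the equation.
Starting from $f^0=0$, define
\[
f^{n+1}(z)=e^{-t_b}h(z_{t_b})+\int_0^{t_b}e^{-t}\bar f^n(z_t)\ud t .
\]
This sequence increases and is bounded by $\sup h$. Its limit is a solution, by
monotone convergence.

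For the bounds and for uniqueness, it suffices by linearity to show that a
bounded solution with $h\le0$ satisfies $f\le0$. Let
\[
\Phi=1+\eta-\sin\phi+\Lambda W_{1/2}\ge\eta .
\]
The function $\MM(\eta-\sin\phi)=-F\cos^2\phi$ vanishes for large $\eta$. By
Lemma \ref{barrier}, we can therefore choose $\Lambda>0$ so large that
$\MM\Phi\ge e^{-\eta/2}$. Fix $\delta>0$, put $v=f-\delta\Phi$, and suppose that
$M=\sup v>0$. Then
\[
\bar v+\MM v\le\min\big\{M-\delta e^{-\eta/2},\ \sup\abs f-\delta\eta\big\}\le M'
\]
for some constant $M'\in[0,M)$. As $v\le0$ on the in-flow boundary,
\eqref{duhamel} gives $v\le M'$, a contradiction. So $f\le\delta\Phi$, and we
let $\delta\to0$.
\end{proof}

\subsection{Exponential Decay}

\begin{theorem}\label{decay}
There is an absolute constant $K_0\in(0,\frac12]$ with the following property.
Under \eqref{force}, the bounded solution of \eqref{milne} satisfies
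\[
\abs{f_\infty}\le\sup\abs h,\qquad
\abs{f(\eta,\phi)-f_\infty}\le4e^{-K_0\eta}\sup\abs h
\]
for some number $f_\infty$.
\end{theorem}

\begin{proof}
Let $c=\frac16e^{-6}(1-e^{-1})$.

\step{1}{Lower bound for nonnegative solutions}
We claim that every bounded solution $f\ge0$ satisfies
\begin{equation}\label{doeblin}
f\ge cI\quad\text{for }\eta\geq2,\qquad\text{where }I=\int_0^1\bar f(y)\ud y .
\end{equation}
Take $\eta\in[1,3]$ and $\phi\in[\frac\pi3,\frac{2\pi}3]$. On the backward
characteristic, $\dot\eta_t=-\sin\phi_t$ and $|\dot\phi_t|\le\frac1{32}$. For
$t\le6$ the angle moves by less than $\frac\pi6$, so
$\frac12\le-\dot\eta_t\le1$. Hence $t_b\le6$, and \eqref{duhamel} gives
\[
f(\eta,\phi)\ge e^{-6}\int_0^{t_b}\bar f(\eta_t)\ud t
\ge e^{-6}\int_0^\eta\bar f(y)\ud y\ge e^{-6}I .
\]
These angles fill one sixth of the circle, so $\bar f\ge\frac16e^{-6}I$ on
$[1,3]$. Every backward characteristic from $\eta=2$ stays in $[1,3]$ for
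$t\le1$. A second use of \eqref{duhamel} gives $f(2,\phi)\ge cI$ for all $\phi$.
Theorem \ref{maximum} on the half-line $\eta>2$ now yields \eqref{doeblin}.

\step{2}{Decay of the oscillation}
Let $f$ be any bounded solution, with infimum $m$ and supremum $M$ over
$\eta>0$. Apply \eqref{doeblin} to $f-m$ and to $M-f$. The two integrals $I$ add
up to $M-m$, so
\[
\operatorname*{osc}_{\eta>2}f\le(1-c)\operatorname*{osc}_{\eta>0}f .
\]
Shifting $\eta$ and iterating, we get
$\operatorname{osc}_{\eta>2n}f\le2(1-c)^n\sup\abs h$. Thus $f$ tends to a
constant $f_\infty$, and the estimates hold with $K_0=c/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remainder Estimate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries}

\begin{lemma}\label{comparison}
Let $\e>0$. For bounded data, \eqref{transport} has exactly one bounded
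solution. If $v$ and $\LL v$ are bounded, $\LL v\le0$, and $v\le0$ on the
in-flow boundary, then $v\le0$.
\end{lemma}

\begin{proof}
Here $z_t=(\vx-\e t\vw,\vw)$, so $t_b\le T:=2R_+/\e$. The map
$v\mapsto\int_0^{t_b}e^{-t}\bar v(z_t)\ud t$ therefore has norm at most
$1-e^{-T}<1$ in the supremum norm. Existence and uniqueness follow from
\eqref{duhamel} and the contraction principle. For the last statement,
\eqref{duhamel} shows that $M=\sup\max\{v,0\}$ satisfies $M\le(1-e^{-T})M$, so
$M=0$.
\end{proof}

\subsection{$L^\infty$ Estimate}

From now on let $\e_0=K_0R_-/16$. Note that $\e_0\le R_-/32$.

\begin{theorem}\label{remainder}
Let $0<\e\le\e_0$. Suppose that $v$ is bounded, that $\abs v\le N$ on the
in-flow boundary, and that
\[
\abs{\LL v}\le N\big(e^{-K_0\eta_+}+e^{-K_0\eta_-}\big).
\]
Then $\abs v\le(1+16K_0^{-2})N$.
\end{theorem}

\begin{proof}
Let $W=W_{K_0}(\eta_+,\phi)+W_{K_0}(\eta_-,-\phi)$, so that $0\le W\le4$. By
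\eqref{polar}, $\LL$ acts on a function of $(\eta_\pm,\pm\phi)$ alone as $\MM$
with $F=\mp\e/r$. Since $\e/r\le K_0/16$ throughout $\Omega$, Lemma
\ref{barrier} gives
\[
\LL W\ge\tfrac14K_0^2\big(e^{-K_0\eta_+}+e^{-K_0\eta_-}\big).
\]
Apply Lemma \ref{comparison} to $\pm v-N-4K_0^{-2}NW$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diffusive Limit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are in Lemma \ref{comparison}. In Steps 1--3 we assume
$\e\le\e_0$ and, by linearity, $\nm{g}_*\le1$.

\step{1}{Dependence on $\theta$}
Write $a_\pm(\theta)=f^\e_{\pm,0}(\infty,\theta)$ and
$v_\pm=f^\e_{\pm,0}-a_\pm$. By Theorem \ref{decay}, the linear maps
$h\mapsto f_\infty$ and $h\mapsto e^{K_0\eta}(f-f_\infty)$ are bounded in the
supremum norm, uniformly in $\e$. They do not depend on $\theta$. By Taylor's
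formula, $\theta\mapsto g_\pm(\theta,\cdot)$ is differentiable in the supremum
norm, with Lipschitz derivative. Composing these maps, we obtain
\begin{equation}\label{theta}
\nm{a_\pm}_{W^{2,\infty}}\le C,\qquad
\abs{v_\pm}+\abs{\p_\theta v_\pm}\le Ce^{-K_0\eta_\pm}.
\end{equation}

\step{2}{Estimate of $\LL\ub^\e_{\pm,0}$}
In the region $\e\eta_\pm<d/2$ we have $F_\pm=-\e/r$. There \eqref{polar} and
\eqref{corrected} give
\begin{equation}\label{chain}
\LL v_\pm=-\frac\e r\cos\phi\,\p_\theta v_\pm .
\end{equation}
This requires no separate derivative in $\eta_\pm$ or $\phi$. Indeed, along a
ray $(\vx+\e t\vw,\vw)$ in this region, $(\eta_\pm(t),\phi(t))$ is a
characteristic of \eqref{corrected} and $\dot\theta=-\frac\e r\cos\phi$. Let
$G(t,\vartheta)$ and $H(t,\vartheta)$ be the values of $v_\pm$ and
$\bar v_\pm-v_\pm$ at $(\eta_\pm(t),\vartheta,\phi(t))$. Then $\p_tG=H$ for each
fixed $\vartheta$, and $H$ is uniformly Lipschitz in $\vartheta$ by
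\eqref{theta}. Hence
\[
G(t+s,\theta(t+s))-G(t,\theta(t))
=\int_t^{t+s}H(\sigma,\theta(\sigma))\ud\sigma+O(s^2)
+G(t,\theta(t+s))-G(t,\theta(t)).
\]
So $v_\pm$ is Lipschitz along the ray. Dividing by $s$ and letting $s\to0$ gives
\eqref{chain} for almost every $t$.

The support of $\psi_0(\e\eta_\pm)$ lies in this region. Therefore
\[
\LL\ub^\e_{\pm,0}=\pm\e\sin\phi\,\psi_0'(\e\eta_\pm)v_\pm
-\frac\e r\cos\phi\,\psi_0(\e\eta_\pm)\p_\theta v_\pm,
\]
and \eqref{theta} yields
\begin{equation}\label{layer estimate}
\abs{\LL\ub^\e_{\pm,0}}\le C\e e^{-K_0\eta_\pm}.
\end{equation}

\step{3}{Proof of \eqref{main 1}}
By \eqref{theta}, Lemma \ref{interior} applies to $U=U_0^\e$ with $N=C$. Take
$V$ from that lemma and set
\[
\mathcal R=u^\e-V-\ub^\e_{+,0}-\ub^\e_{-,0}.
\]
At an in-flow point over $\p\Omega_\pm$, we have $\ub^\e_{\mp,0}=0$ and
$\ub^\e_{\pm,0}=g_\pm-U_0^\e$. So $\abs{\mathcal R}=\abs{U_0^\e-V}\le C\e$
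there. By \eqref{interior estimate}, \eqref{layer estimate} and
$K_0\le\frac12$,
\[
\abs{\LL\mathcal R}\le C\e\big(e^{-K_0\eta_+}+e^{-K_0\eta_-}\big).
\]
Theorem \ref{remainder} gives $\abs{\mathcal R}\le C\e$. Since
$\abs{V-U_0^\e}\le C\e$, this proves \eqref{main 1}.

\step{4}{Explicit solutions for the counterexample}
Now let $g_+=0$ and $g_-=\cos\phi$, and let $\e>0$ be arbitrary. The angular
momentum $r\cos\phi$ is constant along rays. A backward ray ends at a
non-grazing point of the inner circle exactly when $\sin\phi<0$ and
$r\abs{\cos\phi}<R_-$. The boundary term in \eqref{duhamel} is therefore
\begin{equation}\label{explicit}
\frac{r\cos\phi}{R_-}
\exp\Big(-\frac{r\abs{\sin\phi}-\sqrt{R_-^2-r^2\cos^2\phi}}{\e}\Big)
\mathbf 1_{\{\sin\phi<0,\ r\abs{\cos\phi}<R_-\}} .
\end{equation}
This function is odd under $\phi\mapsto\pi-\phi$, so its velocity average
vanishes. It thus satisfies \eqref{duhamel} with $S=0$, and by uniqueness it
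equals $u^\e$. In the same way, the solutions of \eqref{flat} are
\[
f_{+,0}=0,\qquad
f_{-,0}=\cos\phi\;e^{-\eta_-/\abs{\sin\phi}}\,\mathbf 1_{\{\sin\phi<0\}} .
\]
Both tend to zero at infinity. Hence $U_0=\ub_{+,0}=0$ and
$\ub_{-,0}=\psi_0(r-R_-)f_{-,0}$.

\step{5}{Proof of \eqref{main 2}}
Both $u^\e$ and $\ub_{-,0}$ lie between $0$ and $\cos\phi\,/\abs{\cos\phi}$, and
both vanish where $\cos\phi=0$. Their difference is thus at most $1$ in modulus.
For the reverse inequality, take $s>0$ small and consider the nonempty open set
\[
E_s=\Big\{-s<\phi<0,\quad\frac{R_-}{\cos\phi}<r<\frac{R_-}{\cos^2\phi}\Big\}.
\]
Backward rays from $E_s$ miss the inner circle, so $u^\e=0$ on $E_s$ by
\eqref{explicit}. On the same set, $\psi_0(r-R_-)=1$ and
\[
\frac{\eta_-}{\abs{\sin\phi}}<\frac{R_-\tan^2\phi}{\e\abs{\sin\phi}}
\le\frac{R_-\sin s}{\e\cos^2s}.
\]
Consequently
\[
\lnm{u^\e-\ub_{-,0}}\ge\cos s\,\exp\Big(-\frac{R_-\sin s}{\e\cos^2s}\Big).
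\]
Letting $s\to0$ with $\e$ fixed gives \eqref{main 2}.
\end{proof}

\end{document}
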